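# Five lines and a wheel: a short proof that there is no universal set of labelled lines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dujmović and Langerman proved that, for large n, no set of n labelled lines supports all labelled n-vertex planar graphs. To do so they developed a center transversal theorem for hyperplane arrangements. We give a one-page proof that uses only the pigeonhole principle and two textbook facts about plane graphs. It works for all n ≥ 216, needs no general position assumption, and uses one fixed graph on 13 vertices. We also give a direct proof of their center transversal theorem, whose qualitative form needs no topology.

## 1. Introduction

A *drawing* of a graph maps its vertices to distinct points of the plane and its edges to straight segments. No edge may pass through a vertex other than its ends, and two edges may meet only in a common end.

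A set L of n lines is *universal* if, for every n-vertex planar graph H and every bijection v ↦ ℓ(v) from V(H) to L, there is a drawing of H with every vertex v on ℓ(v).

### Previous results

Estrella-Balderrama, Fowler and Kobourov [5] showed that n ≥ 6 parallel lines are not universal. Dujmović, Evans, Kobourov, Liotta, Weibel and Wismath [3] showed the same for n ≥ 18 concurrent lines, and asked whether large universal sets exist at all. Dujmović and Langerman [4, Theorem 16] answered this: **for all sufficiently large n, no set of n lines is universal.** This is the result that motivates their paper and to which its machinery leads.

I know of two earlier proofs.

* **Dujmović and Langerman** extend Dol'nikov's center transversal theorem [2] to set functions with values in an ordered magma. With the Erdős–Szekeres monotone subsequence theorem, this gives a ham-sandwich theorem for lines, which they iterate to get a same-type lemma. The Erdős–Szekeres convex polygon theorem then yields six groups of six lines in convex position. On each group they place a six-vertex gadget from [3]. Parallel and concurrent lines are handled separately, using [5] and [3].
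* **Fulek and Neuwirth** [6] prove the stronger statement in which H is a tree. They use the cups-and-caps theorem and several further Ramsey-type steps, in a proof they describe as "rather long and technical".

### What is new

**Theorem 1.** *There is a planar graph G on 13 vertices with the following property. For every set L of at least 216 lines in the plane, there is an injection v ↦ ℓ(v) from V(G) to L such that G has no drawing with every vertex v on ℓ(v). Consequently, for n ≥ 216, no set of n lines is universal.*

For the last sentence, take any n-vertex planar graph containing G and extend the injection to a bijection arbitrarily.

This is the Dujmović–Langerman theorem at full strength, with a small explicit threshold. It does not include the extension to trees.

The complete proof is Section 2. It uses no partition theorem, no Ramsey or Erdős–Szekeres theorem, and no result from [3–6]. As in [3, 4], small planar gadgets force triangles to enclose certain points. The new idea is that no special configuration of lines has to be found. It is enough to fix five lines and classify all the others by the order in which they cross those five.

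Section 3 is independent of Section 2 and treats the center transversal theorem in the title of [4].

## 2. Proof of Theorem 1

We use two standard consequences of the Jordan curve theorem for polygons.

* **(P1)** The graph $K_{3,3}$ is not planar.
* **(P2)** Suppose distinct points $q_1,q_2,q_3,q_4$ lie in this cyclic order on a simple closed polygon. Then a $q_1q_3$-arc and a $q_2q_4$-arc that run on the same side of the polygon must meet.

### The graph

Take a wheel with hub $z$ and rim $p_1p_2\cdots p_8$. Add the four chords $p_1p_3,\ p_3p_5,\ p_5p_7,\ p_7p_1$. They create the triangles

$$T_1=p_1p_2p_3,\qquad T_2=p_3p_4p_5,\qquad T_3=p_5p_6p_7,\qquad T_4=p_7p_8p_1 .$$

For each $i$, add a vertex $v_i$ adjacent to the three corners of $T_i$. This is $G$. It is planar: put the hub inside the rim, the chords outside it, and $v_i$ in the face bounded by $T_i$.

### The lines

Rotate the plane so that no line of $L$ is vertical. The words *above* and *below* are always meant strictly. Let $S$ consist of five lines of $L$ with the smallest slopes, breaking ties arbitrarily.

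Consider a line $p\in L\setminus S$. Its slope is at least that of each $s\in S$. So there is $t_s\in[-\infty,+\infty]$ such that a point $(x,y)$ of $p$ is above $s$ exactly when $x>t_s$, and below $s$ exactly when $x<t_s$. (The values $\pm\infty$ occur when $p$ is parallel to $s$.)

Sort $S$ by increasing $t_s$, breaking ties arbitrarily. The *type* of $p$ records the set of the first two lines, the middle line, and the set of the last two lines.

There are $5\binom42=30$ types, and $|L\setminus S|\ge 211>7\cdot 30$. Hence eight lines have the same type. Assign

* these eight lines to $p_1,\dots,p_8$;
* the first two lines of their type to $v_2$ and $v_4$;
* the middle line to $z$;
* the last two lines to $v_1$ and $v_3$.

By the order of the numbers $t_s$, every point on any of the eight lines satisfies:

> **(∗)** If it is above $\ell(v_1)$ or above $\ell(v_3)$, then it is above $\ell(z)$. If it is below $\ell(v_2)$ or below $\ell(v_4)$, then it is below $\ell(z)$.

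### The contradiction

Suppose $G$ is drawn with every vertex on its line.

**Step 1. Each triangle $T_i$ has $z$ or $v_i$ in its interior.** Otherwise the six edges from $z$ and $v_i$ to the corners of $T_i$ run outside $T_i$. Join an interior point of $T_i$ to the three corners. These three segments and the six edges form a plane $K_{3,3}$, contradicting (P1).

**Step 2. Each $T_i$ has a corner $q_i$ that is above $\ell(z)$ if $i$ is odd, and below $\ell(z)$ if $i$ is even.** A non-vertical line through an interior point of a triangle has a corner above it and a corner below it. If $z$ is inside $T_i$, apply this to $\ell(z)$. If $v_i$ is inside $T_i$, apply it to $\ell(v_i)$ and use (∗).

**Step 3. The rim cannot alternate in this way.** The four points $q_i$ are distinct. Indeed, consecutive ones lie on opposite sides of $\ell(z)$, and $T_i$ and $T_{i+2}$ share no corner. Hence they occur on the rim in the cyclic order $q_1,q_2,q_3,q_4$.

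The hub $z$ lies on $\ell(z)$. So, apart from $z$ itself, the two-spoke path $q_1zq_3$ lies above $\ell(z)$ and the path $q_2zq_4$ lies below it. Cut the corner of each path at $z$ by a short segment, within a disc about $z$ that misses the rim.

The two resulting arcs are disjoint, since one is above $\ell(z)$ and the other is below it. Both run on the side of the rim that contains $z$. This contradicts (P2). ∎

## 3. The center transversal theorem for hyperplanes

Let $A$ be a finite set of hyperplanes in $\mathbb R^d$. A *vertex* of $A$ is a point that is the intersection of $d$ of its members, and $V(A)$ is the set of vertices. For an open or closed halfspace $h$, put

$$\mu_A(h)=\max\{|B| : B\subseteq A,\ V(B)\subseteq h\}.$$

Let $Q_c(n)$ be the largest $m$ such that every $c$-colouring of the $d$-subsets of an $n$-set has a monochromatic $m$-subset. Ramsey's theorem says that $Q_c(n)\to\infty$ as $n\to\infty$.

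**Theorem 2.** *Let $1\le k\le d$, and let $A_1,\dots,A_k$ be finite sets of hyperplanes in $\mathbb R^d$. In each of the cases*

*(a) $c=d+1$, and (b) $c=d-k+2$,*

*there is a $(k-1)$-flat $\pi$ such that $\mu_{A_i}(h)\ge Q_c(|A_i|)$ for every $i$ and every halfspace $h\supseteq\pi$.*

Part (a) is the theorem as stated in the introduction of [4], where the bound is a growing function of $|A_i|$. Part (b) implies the precise inequality of [4, Theorem 11], as checked below. Conlon, Fox, Pach, Sudakov and Suk [1] improved the Ramsey bound behind the case $k=d$, and we do not reprove their improvement.

Our observation is that (a) needs no topology: one can pass a flat through $k$ separate centerpoints. For (b) the simplification is smaller. We dispense with charges, magmas and subadditivity, but the topological step is the classical one of Dol'nikov [2] and Živaljević–Vrećica [8].

We use Helly's theorem: finitely many convex sets in $\mathbb R^s$ have a common point if every $s+1$ or fewer of them do.

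**The step common to (a) and (b).** Call a halfspace $h$ *light* for $A_i$ if $\mu_{A_i}(h)<Q_c(|A_i|)$.

No $c$ light halfspaces $h_1,\dots,h_c$ (repetitions allowed) cover $V(A_i)$. Otherwise, colour each $d$-subset of $A_i$ by an index $j$ such that $h_j$ contains its vertex, and colour it arbitrarily if it has no vertex. A monochromatic subset of size $Q_c(|A_i|)$ then shows that some $h_j$ is not light.

Hence any $c$ members of the finite family of polytopes

$$\mathcal F_i=\{\operatorname{conv}(V(A_i)\setminus h) : h \text{ is light for } A_i\}$$

have a common point. A light halfspace is disjoint from its own polytope. So it suffices to find a $(k-1)$-flat that meets every member of every $\mathcal F_i$.

**Proof of (a).** As in the classical proof of the centerpoint theorem, Helly's theorem gives a point $x_i$ common to all members of $\mathcal F_i$. Take any $(k-1)$-flat through $x_1,\dots,x_k$. ∎

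**Proof of (b).** The case $k=1$ is (a), so let $k\ge2$. We may assume that some $\mathcal F_i$ is nonempty.

We use the invariance of mod 2 intersection numbers [7, Chapter 5] in the following form. Suppose a smooth vector bundle over a closed manifold has rank equal to the dimension of the manifold. If some smooth section has exactly one zero, and that zero is transverse, then every continuous section has a zero.

Let Gr be the Grassmannian of $(k-1)$-dimensional linear subspaces $U\subset\mathbb R^d$, and fix $\varepsilon>0$. Let $C_i(U)$ be the set of points $x$ such that $x+U$ is at distance less than $\varepsilon$ from every member of $\mathcal F_i$.

The set $C_i(U)$ is convex. It is nonempty by Helly's theorem in the $(c-1)$-dimensional space $\mathbb R^d/U$. For fixed $x$, the condition $x\in C_i(U)$ is open in $U$. A partition of unity therefore gives continuous maps $x_i:\mathrm{Gr}\to\mathbb R^d$ with $x_i(U)\in C_i(U)$.

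The bundle over Gr with fibre $(\mathbb R^d/U)^{k-1}$ has rank $(k-1)(d-k+1)=\dim \mathrm{Gr}$. Its section $(e_i \bmod U)_{i<k}$, where the $e_i$ are the standard basis vectors, vanishes only at $U=\operatorname{span}(e_1,\dots,e_{k-1})$. This zero is transverse: when a nearby $U$ is written as the graph of a matrix $M$, the section is $M\mapsto -M$.

Hence the section $\big(x_i(U)-x_k(U) \bmod U\big)_{i<k}$ also has a zero $U$. There the $k$ flats $x_i(U)+U$ coincide, so one flat comes within $\varepsilon$ of all the polytopes. Let $\varepsilon\to0$. These flats all meet a fixed bounded set, so a subsequence converges, and its limit meets every polytope. ∎

**The inequality of [4].** Let $R_d(a,b)$ be the two-colour Ramsey number for $d$-subsets, and put $a\oplus b=R_d(a+1,b+1)-1$. Theorem 11 of [4] states that $m=\mu_{A_i}(h)$ satisfies

$$|A_i|\le m\oplus(m\oplus(\cdots\oplus m)),\qquad\text{with } c=d-k+2 \text{ terms.}$$

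By (b) we have $m\ge Q_c(|A_i|)$, so some $c$-colouring of the $d$-subsets of $A_i$ has no monochromatic $(m+1)$-set. Every set with such a colouring obeys the displayed bound. This follows by induction on $c$, setting the first colour against the union of the others.

**The planar bound.** For $d=k=2$, the proof of (b) also gives the ham-sandwich theorem of [4], with $\sqrt{|A_i|}$ in place of $Q_2(|A_i|)$. Only the colouring step changes, and we replace it by the argument of [4].

Suppose $h_1\cup h_2\supseteq V(A_i)$. Perturb $h_1$, without changing which vertices it contains, so that its boundary avoids $V(A_i)$ and crosses every line of $A_i$. Take this boundary as the $y$-axis and order the lines by intercept. By the Erdős–Szekeres theorem (every sequence of $n$ reals has a monotone subsequence of length at least $\sqrt n$), some $\sqrt{|A_i|}$ or more of the lines have monotone slopes. Their vertices lie on one side of the axis, so they are all in $h_1$ or all in $h_2$.
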